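\documentclass{elsarticle}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[UKenglish]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\restr}{\!\upharpoonright\!}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\nor}{nor}

\begin{document}

\title{A transfer theorem for covering the recursive sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The analogy between highness properties of oracles and cardinal
characteristics is known to be imperfect. We prove that it is exact for the
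covering properties given by sequences of finite hypergraphs. Relative to the
halting problem, a combination of these properties and their negations is
realised by an oracle if and only if the corresponding pattern of cardinal
characteristics can be forced. Weak Schnorr covering may be included among the
negated properties.

Both questions are decided by a game on finite sets. It follows that every
implication and every provable inequality in this class comes from a finite
sequential composition of reductions, and that every separation obtained by
forcing yields a hyperimmune-free oracle which separates the unrelativised
properties.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
An oracle which makes the class of recursive sets small behaves much like a
forcing extension which makes the set of old reals small.
Rupprecht~\cite{Rup} and Brendle, Brooke-Taylor, Ng and Nies~\cite{BBNN}
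developed this observation into an analogy between highness properties and
cardinal characteristics. A central problem has been to determine which
combinations of these properties an oracle can have. Kjos-Hanssen, Stephan and
Terwijn~\cite{KST} realised two combinations left open in~\cite{BBNN}, and
Liu~\cite{Liu} realised a third. Monin~\cite{Monin} and Monin and
Nies~\cite{MN} found coincidences and separations among properties with growth
parameters. In set theory, similar families of cardinals were separated
in~\cite{KS,KM,OK}. A separation in one field has so far suggested one in the
other, but has not implied it.

Part of the analogy has been explained by Greenberg, Kuyper and
Turetsky~\cite{GKT}. An effective morphism, which may involve sequential
composition in the sense of Blass~\cite{Blass}, gives both an implication
between highness properties and an inequality between cardinals. But there are
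implications which do not arise in this way: the cardinals $\cov(\mathcal M)$
and $\mathfrak d$ can differ, although both correspond to having hyperimmune
degree. We show that this cannot happen for the properties which ask an oracle
to guess every recursive object infinitely often, with guesses taken from
prescribed finite families. For these we prove a converse to the results
of~\cite{GKT}, which allows theorems to be moved between the two fields in
either direction.

We refer to Downey and Hirschfeldt~\cite{DH} for recursion theory and
randomness, and to Bartoszy\'nski and Judah~\cite{BJ} for forcing. An
\emph{order} is a nondecreasing unbounded function from $\omega$ to $\omega$,
and an \emph{order function} is a recursive order. Lebesgue measure on
$2^\omega$ is denoted by $\mu$ and its null ideal by $\N$. Finite sets and
clopen sets are always given by canonical indices.

\begin{df}\rm
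A \emph{covering scheme} $P$ is a recursive sequence of pairs
$(D_k,\mathcal P_k)$, where $D_k$ is a nonempty finite set and $\mathcal P_k$
is a family of subsets of $D_k$, called \emph{edges}, with union $D_k$. The
\emph{weight} $\|S\|$ of $S\subseteq D_k$ is the least number of edges whose
union contains $S$. We require that $k\mapsto\|D_k\|$ is bounded from below by
an order function.

A \emph{$P$-point} is an element of $\prod_k D_k$. A \emph{$P$-cover of width
$H$} is a sequence of sets $S_k\subseteq D_k$ with $\|S_k\|\leq H(k)$. It
\emph{captures} the point $x$ if $x(k)\in S_k$ for infinitely many $k$.
\end{df}

\noindent
If the edges are singletons, the covers of width $1$ are the infinitely often
equal functions of~\cite{MN}. If they are the sets of a given size, we get
traces and the relations behind the anti-localisation cardinals
of~\cite{KS,KM}. One may equally use Hamming balls or affine subspaces. No
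symmetry is assumed, and no relation between different levels $k$.

\begin{df}\label{df:covering}\rm
An oracle $A$ is \emph{$P$-covering over $B$} if for every $B$-recursive order
$H$ some $A\oplus B$-recursive $P$-cover of width $H$ captures all
$B$-recursive $P$-points. We omit ``over $B$'' if $B$ is empty.

The cardinal $\non(P)$ is the least size of a set of $P$-points such that, for
some order $H$, no cover of width $H$ captures all of them. The cardinal
$\cov(P)$ is the supremum, over all orders $H$, of the least number of covers
of width $H$ needed to capture every $P$-point.
\end{df}

\noindent
Thus, as in the theory of traceability~\cite{TZ}, a factor which grows
arbitrarily slowly is disregarded. A cover of width $1$ has any given order as
its width once finitely many of its levels have been emptied.

\begin{df}\rm
A \emph{null cover} is a sequence of clopen sets $C_j\subseteq 2^\omega$ with
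$\mu(C_j)\leq 2^{-j}$. It \emph{captures} $X$ if $X\in C_j$ for infinitely many
$j$. An oracle $A$ is \emph{$\N$-covering over $B$} if some
$A\oplus B$-recursive null cover captures all $B$-recursive sets. A
\emph{target} is a covering scheme or $\N$.
\end{df}

\noindent
By the usual description of Schnorr null classes through total Solovay tests,
the $\N$-covering oracles are the weakly Schnorr covering oracles
of~\cite{Rup,KST}. The cardinals $\non(\N)$ and $\cov(\N)$ have their usual
meaning. An oracle of hyperimmune degree computes a function which agrees
infinitely often with every recursive function (see~\cite{BBNN,MN}), so it is
$Q$-covering for every target $Q$.

\section{The Transfer Theorem}

\noindent
Our main result is the following. The reducibility in (v) is a $\Sigma^0_2$
statement about finite games and is defined below.

\begin{thm}\label{main}
Let $P_0,\ldots,P_{a-1}$ be covering schemes and let $Q_0,\ldots,Q_{b-1}$ be
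targets, where $a,b\geq1$. The following conditions are equivalent:
\begin{enumerate}[\rm (i)]
\item Over $\emptyset'$ there is an oracle which is $P_i$-covering for every
$i$ and $Q_h$-covering for no $h$.
\item Over every set $B$ there is such an oracle.
\item In some forcing extension, $\max_h\non(Q_h)<\min_i\non(P_i)$.
\item In some forcing extension, $\max_i\cov(P_i)<\min_h\cov(Q_h)$.
\item No $P_i$ is reducible to $(Q_0,\ldots,Q_{b-1})$.
\end{enumerate}
If they hold, then for $B=\emptyset$ the oracle can be chosen to be
hyperimmune-free, not $\mathrm{DNR}$ and recursive in $\emptyset''$, and its
$P_i$-covers can be chosen to have width~$1$.
\end{thm}

\noindent
The schemes among the targets can be merged into one scheme $Q$ by
interleaving their levels. A $Q$-point is then a tuple of points, and it is
captured iff one of its components is. Since orders can be slowed down at
will, an oracle is $Q$-covering iff it is $Q_h$-covering for one of the merged
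schemes. Likewise $\non(Q)$ is the maximum of their uniformities and $\cov(Q)$
is the minimum of their covering numbers.

We therefore assume from now on that the targets are $\N$ and one scheme
$Q=(E_j,\mathcal Q_j)_{j\in\omega}$. The two are treated in separate clauses,
labelled (Q) and (N). If only one of them is present, everything concerning the
other is to be deleted from the definitions and proofs.

\subsection{A Game on Finite Sets}

\begin{df}\rm
Let $P=(D_k,\mathcal P_k)_{k\in\omega}$ be a scheme. A \emph{block} is a
nonempty finite set $K\subseteq\omega$; it is \emph{above} $k$ if
$\min K\geq k$. A \emph{guess} on $K$ is an element of
$G(K)=\prod_{k\in K}\mathcal P_k$. The guess $g$ \emph{hits}
$x\in\prod_{k\in K}D_k$ if $x(k)\in g(k)$ for some $k\in K$. A \emph{pool} on
$K$ is a subset of $G(K)$. It is \emph{full} if every such $x$ is hit by one of
its members.

Let $w:\omega\to\omega$ be eventually constant. A \emph{$w$-move} on a pool
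$\E$ assigns to every $g\in\E$ and every $j$ a \emph{proper} subset $u_j(g)$ of
$E_j$ of weight at most $w(j)$, which is empty for almost all $j$. A
\emph{reply} is a $Q$-point $z$. It \emph{leaves} the pool
\[
\{g\in\E:\forall j\,[z(j)\notin u_j(g)]\}.
\]
\end{df}

\noindent
In the game, an attacker has $r$ rounds in which to destroy the fullness of a
pool. In each round the attacker either makes a move, to which the defender
replies, or removes a small part of the pool, measured by a distribution which
the defender chooses.

\begin{df}\rm
Let $\varepsilon\in(0,1/2]$ be rational. A pool is
\emph{$(0,w,\varepsilon)$-resistant} if it is full. A pool $\E$ is
\emph{$(r+1,w,\varepsilon)$-resistant} if the following two conditions hold:
\begin{itemize}
\item[(Q)] every $w$-move on $\E$ has a reply which leaves an
$(r,w,\varepsilon)$-resistant pool;
\item[(N)] there is a probability distribution $\nu$ on $\E$ such that every
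$\R\subseteq\E$ with $\nu(\R)\geq1-\varepsilon$ is
$(r,w,\varepsilon)$-resistant.
\end{itemize}
The scheme $P$ is \emph{reducible} to the targets if there are $n$ and $k$ such
that $G(K)$ is not $(n,n,1/2)$-resistant for any block $K$ above $k$. Here the
second $n$ denotes the constant function.
\end{df}

\noindent
We record three facts. First, resistance is decidable, given a finite table for
$w$. If $\|E_j\|>|\E|\cdot\max w$ then a reply can avoid all sets $u_j(g)$ at
once, so only an effectively bounded number of levels $j$ matter in (Q).
Condition (N) asks for a solution of finitely many linear inequalities with
rational coefficients, and a rational $\nu$ can be found if there is any. In
particular, reducibility is absolute for forcing extensions.

Second, resistance is preserved when $r$, $w$ or $\varepsilon$ is decreased.

Third, say that a pool $\E$ on $K$ \emph{extends} a pool $\E'$ on
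$K'\subseteq K$ if every member of $\E'$ is the restriction of a member of
$\E$. Then fullness, and each of (Q) and (N), passes from $\E'$ to $\E$. This
follows by induction on $r$: fix an extension for every member of $\E'$, and
transport moves and distributions along this map.

\subsection{Products of Pools}

\noindent
The next result is the heart of the proof. To obtain a separation, we need a
defender who withstands moves at all levels of $Q$ and the loss of half of the
pool. To obtain an implication, we need an attacker who uses only late levels
of $Q$ and removes very little. We show that on long blocks these two games
have the same winner.

\begin{prop}\label{ramsey}
Let $V$ be an order, and let $\E_0,\E_1,\ldots$ be pools on pairwise disjoint
blocks such that $\E_i$ is $(r,\min(V,i),\varepsilon)$-resistant. Then for
every $n$, the pool $\E_0\times\cdots\times\E_{m-1}$ is $(r,n,1/2)$-resistant
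for all sufficiently large~$m$.
\end{prop}

\begin{proof}
We use induction on $r$; the case $r=0$ is clear. Assume the statement for $r$,
and let every $\E_i$ be $(r+1,\min(V,i),\varepsilon)$-resistant. Call a pool
\emph{strong} if it is $(r,n,1/2)$-resistant. Write
$\Pi(I)=\prod_{i\in I}\E_i$ and identify $m$ with $\{0,\ldots,m-1\}$.

Since (Q) and (N) pass to extensions, it suffices to show that each of them
holds for some $\Pi(m)$. In both cases we assume the contrary and construct
indices $i_0<i_1<\cdots$ and $(r,\min(V,t),\varepsilon)$-resistant pools
$\E'_t\subseteq\E_{i_t}$. We write
$\Delta_t=\E'_0\times\cdots\times\E'_{t-1}$, so that $\Delta_0$ has one
element. By the induction hypothesis, $\Delta_t$ is strong for large $t$.

\smallskip
(Q) Suppose that for every $m\geq1$ there is an $n$-move $u^m$ on $\Pi(m)$ to
which no reply leaves a strong pool. For $g\in\Pi(\omega)$ let $u_j(g)$ be the
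limit of the sets $u^m_j(g\restr m)$ along a fixed nonprincipal ultrafilter.
It is a proper subset of $E_j$ of weight at most $n$.

We use the following folklore observation. If $I$ is infinite and $\Pi(I)$ is
coloured with finitely many colours, then there are an infinite $I'\subseteq I$
and a colour such that every member of $\Pi(I')$ extends to a member of
$\Pi(I)$ of that colour. To see this, split $I$ into two infinite sets $I'$ and
$I''$. If every member of $\Pi(I')$ has an extension of the first colour, we
are done. Otherwise fix a member which has none. Its extensions give a
colouring of $\Pi(I'')$ with fewer colours, and we use induction.

Along with the $\E'_t$ we construct a point $z$, numbers $J_0<J_1<\cdots$ and
infinite sets $I_t$ lying above $i_0,\ldots,i_{t-1}$, such that:
\begin{enumerate}[(1)]
\item $V(j)\geq n|\Delta_t|$ and $\|E_j\|>n|\Delta_t|$ for all $j\geq J_t$;
\item every member of $\Delta_t\times\Pi(I_t)$ extends to some
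$g\in\Pi(\omega)$ with $z(j)\notin u_j(g)$ for all $j<J_t$.
\end{enumerate}
Choose $J_0$ as in (1) and colour each $g\in\Pi(\omega)$ by
$(u_j(g))_{j<J_0}$. The observation gives $I_0$ and a colour, which is a
sequence of proper subsets. Choose $z\restr J_0$ outside these subsets.

At step $t$ choose $i_t\in I_t$ with $i_t\geq n|\Delta_t|$; note that
$i_t\geq t$. Choose $J_{t+1}>J_t$ so large that (1) will hold for $t+1$ even if
$\E'_t=\E_{i_t}$. Let $I=\{i\in I_t:i>i_t\}$. For all $d\in\Delta_t$,
$e\in\E_{i_t}$ and $f\in\Pi(I)$ fix a common extension $g(d,e,f)$ as in~(2).
Colour $f$ by the finite table
\[
\big(u_j(g(d,e,f)) : d\in\Delta_t,\ e\in\E_{i_t},\ J_t\leq j<J_{t+1}\big).
\]
The observation gives $I_{t+1}\subseteq I$ and a table $(v_j(d,e))$. By (1) and
the choice of $i_t$, the sets $\bigcup_d v_j(d,e)$ for $J_t\leq j<J_{t+1}$ form
a $\min(V,i_t)$-move on $\E_{i_t}$. Take a reply which leaves an
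$(r,\min(V,i_t),\varepsilon)$-resistant pool $\E'_t$, and let $z$ agree with
this reply on $[J_t,J_{t+1})$. Then (2) holds for $t+1$: given $d$,
$e\in\E'_t$ and a member of $\Pi(I_{t+1})$, extend the latter to an $f$ of the
chosen colour and take $g(d,e,f)$.

Now fix $t$ such that $\Delta_t$ is strong, and for each $d\in\Delta_t$ fix an
extension $g_d$ as in (2). There is an $m>i_{t-1}$ with
$u^m_j(g_d\restr m)=u_j(g_d)$ for all $d\in\Delta_t$ and $j<J_t$. By (1) we can
extend $z\restr J_t$ to a reply which also avoids all sets $u^m_j(g_d\restr m)$
with $j\geq J_t$. The pool it leaves extends $\Delta_t$ and is therefore
strong. This contradicts the choice of $u^m$.

\smallskip
(N) Let $\nu_i$ witness (N) for $\E_i$, and give all products the product
measure. Suppose that for every $m\geq1$ there is a pool $\R_m\subseteq\Pi(m)$
of measure at least $1/2$ which is not strong. We construct numbers $c_t$
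greater than $i_0,\ldots,i_{t-1}$ and reals $\delta_t>0$ such that, for
infinitely many $m$, the set
\[
\R_{m,t}=\{f\in\Pi([c_t,m)) : \text{for all $d\in\Delta_t$, $(d,f)$ extends to
a member of $\R_m$}\}
\]
has measure at least $\delta_t$. We start with $c_0=0$ and $\delta_0=1/2$.

At step $t$ choose $c_{t+1}$ with $(1-\varepsilon)^{c_{t+1}-c_t}<\delta_t/2$,
and let $\Lambda=\Pi([c_t,c_{t+1}))$. Consider an $m>c_{t+1}$ for which
$\R_{m,t}$ has measure at least $\delta_t$. The $f\in\Pi([c_{t+1},m))$ whose
section $\{e\in\Lambda:(e,f)\in\R_{m,t}\}$ has measure at least $\delta_t/2$
form a set of measure at least $\delta_t/2$. As $\Lambda$ is finite, there is
one set $\mathcal S\subseteq\Lambda$ of measure at least $\delta_t/2$ which,
for infinitely many $m$, is the section of a set of $f$ of measure at least
$\delta_{t+1}=2^{-1-|\Lambda|}\delta_t$.

The set $\mathcal S$ is contained in the product of its projections. So its
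projection $\E'_t$ to some coordinate $i_t\in[c_t,c_{t+1})$ has measure at
least $1-\varepsilon$. Then $\E'_t$ is as resistant as required, and every $f$
with section $\mathcal S$ lies in $\R_{m,t+1}$. This completes the step.

Finally, every $\Delta_t$ is extended by some $\R_m$. For large $t$ this makes
$\R_m$ strong, a contradiction.
\end{proof}

\section{Implications and Separations}

\subsection{From the Game to Implications}

\noindent
Fix an order $W$. A \emph{target point} is a pair $(z,X)$ of a $Q$-point and a
set $X\in2^\omega$. A \emph{target cover} is a pair of a $Q$-cover of width $W$
and a null cover. It captures $(z,X)$ if its first component captures $z$ or
its second component captures $X$. The next result turns the attacker's
strategies into a sequential composition of length $n$.

\begin{prop}\label{reduction}
Suppose that $P$ is reducible to the targets, as witnessed by $n$. Then there
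are an order $H$ and maps $\Phi,\Gamma_1,\ldots,\Gamma_n$, all recursive in
$W\oplus\emptyset'$, such that for every $P$-cover $S$ of width $H$ and all
target points $y_1,\ldots,y_n$:
\begin{itemize}
\item $\Phi(y_1,\ldots,y_n)$ is a $P$-point and each
$\Gamma_\rho(S,y_1,\ldots,y_{\rho-1})$ is a target cover;
\item if $S$ captures $\Phi(y_1,\ldots,y_n)$, then
$\Gamma_\rho(S,y_1,\ldots,y_{\rho-1})$ captures $y_\rho$ for some~$\rho$.
\end{itemize}
\end{prop}

\begin{proof}
For every order $V$ and every $\varepsilon$ there are $\ell$ and $k$ such that
$G(K)$ is not $(n,\min(V,\ell),\varepsilon)$-resistant for any block $K$ above
$k$. For otherwise we could choose pairwise disjoint blocks $K_0,K_1,\ldots$,
as far out as we like, with $G(K_\ell)$ being
$(n,\min(V,\ell),\varepsilon)$-resistant. By Proposition~\ref{ramsey}, a finite
union of these blocks would contradict the choice of $n$. The required property
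of $\ell$ and $k$ is $\Pi^0_1$ in a finite table for $\min(V,\ell)$, so such a
pair can be found recursively in $V\oplus\emptyset'$.

Apply this to $V_i=\lfloor W/4^{i+1}\rfloor$ and $\varepsilon_i=4^{-i-1}$. We
obtain eventually constant functions $w_i\leq V_i$ and numbers $k_0<k_1<\cdots$
such that, for $K_i=[k_i,k_{i+1})$, the pool $G(K_i)$ is not
$(n,w_i,\varepsilon_i)$-resistant. Let $H$ be $2^i$ on $K_i$ and $0$ below
$k_0$.

Given $y_\rho=(z_\rho,X_\rho)$ for $\rho=1,\ldots,n$, we define pools
$G(K_i)=\E^i_0\supseteq\cdots\supseteq\E^i_n$ such that $\E^i_\rho$ is not
$(n-\rho,w_i,\varepsilon_i)$-resistant. The pool $\E^i_\rho$ depends only on
$y_1,\ldots,y_\rho$. One of the two clauses fails for $\E^i_{\rho-1}$.
\begin{itemize}
\item[(Q)] If this clause fails, take the first $w_i$-move $u^{i,\rho}$ which
witnesses the failure, and let $\E^i_\rho$ be the pool left by the reply
$z_\rho$.
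\item[(N)] Otherwise every distribution on $\E^i_{\rho-1}$ gives measure at
least $1-\varepsilon_i$ to some subpool which is not
$(n-\rho,w_i,\varepsilon_i)$-resistant. By the minimax theorem there is a
distribution on these subpools under which each member of $\E^i_{\rho-1}$ is
omitted with probability at most $\varepsilon_i$. So a search finds a length
$l$ and a map $R^{i,\rho}$ from $\{0,1\}^l$ to these subpools under which each
member is omitted for at most a fraction $2\varepsilon_i$ of the strings. Let
$\E^i_\rho=R^{i,\rho}(X_\rho\restr l)$.
\end{itemize}
The pool $\E^i_n$ is not full. Let $\Phi(y_1,\ldots,y_n)$ be, on $K_i$, the
first element which no member of $\E^i_n$ hits; below $k_0$ it is arbitrary.

Now let $S$ have width $H$. Choose effectively a set $\mathcal G_i$ of at most
$2^i$ guesses on $K_i$ such that $S_k\subseteq\bigcup_{g\in\mathcal G_i}g(k)$
for all $k\in K_i$. Define $\Gamma_\rho(S,y_1,\ldots,y_{\rho-1})=(U,C)$ as
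follows.

The set $U_j$ is the union of the sets $u^{i,\rho}_j(g)$, taken over all $i$
for which case (Q) applies and all $g\in\mathcal G_i\cap\E^i_{\rho-1}$. Only
those $i$ with $4^{i+1}\leq W(j)$ contribute, so $U_j$ can be computed, and its
weight is at most $\sum_i2^iW(j)/4^{i+1}\leq W(j)$.

The set $C_i$ is empty in case (Q). In case (N) it consists of those $X$ for
which $R^{i,\rho}(X\restr l)$ omits a member of
$\mathcal G_i\cap\E^i_{\rho-1}$. Its measure is at most
$2^i\cdot2\varepsilon_i\leq2^{-i}$.

Suppose that no $y_\rho$ is captured. Then there is a $J$ such that, in every
round $\rho$, we have $z_\rho(j)\notin U_j$ and $X_\rho\notin C_j$ for all
$j\geq J$. Let $i\geq J$ satisfy $4^{i+1}>W(J)$. The moves $u^{i,\rho}$ are
then empty below $J$, and induction on $\rho$ gives
$\mathcal G_i\subseteq\E^i_\rho$. So no member of $\mathcal G_i$ hits
$\Phi(y_1,\ldots,y_n)$ on $K_i$. As this holds for almost all $i$, the point is
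not captured by $S$.
\end{proof}

\begin{cor}\label{implications}
Suppose that $P$ is reducible to the targets. Then over every
$B\geq_T\emptyset'$, every $P$-covering oracle is $Q$-covering or
$\N$-covering. Furthermore,
\[
\non(P)\leq\max(\non(Q),\non(\N))
\quad\text{and}\quad
\min(\cov(Q),\cov(\N))\leq\cov(P).
\]
\end{cor}

\begin{proof}
Suppose that $A$ is neither $Q$-covering nor $\N$-covering over $B$, and let
$W\leq_T B$ witness the former. Then $H\leq_T B$. Given a cover
$S\leq_T A\oplus B$ of width $H$, we can choose $B$-recursive target points
$y_1,\ldots,y_n$ one after the other so that $y_\rho$ is not captured by the
$A\oplus B$-recursive cover $\Gamma_\rho(S,y_1,\ldots,y_{\rho-1})$. Then
$\Phi(y_1,\ldots,y_n)$ is $B$-recursive and not captured by $S$. So $A$ is not
$P$-covering over $B$.

For the first inequality, let $\mathcal A$ and $W$ witness the value of
$\non(Q)$, and let $\mathcal B$ be a non-null set of size $\non(\N)$. Choosing
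the $y_\rho$ from $\mathcal A\times\mathcal B$, we see that no cover of width
$H$ captures all of $\Phi[(\mathcal A\times\mathcal B)^n]$.

For the second, let $\kappa<\min(\cov(Q),\cov(\N))$. Choose $W$ such that
$\kappa$ many $Q$-covers of width $W$ cannot capture all $Q$-points. Given
$\kappa$ many $P$-covers $S$ of width $H$, choose each $y_\rho$ so that it
escapes all the covers $\Gamma_\rho(S,y_1,\ldots,y_{\rho-1})$. Then none of the
$S$ captures $\Phi(y_1,\ldots,y_n)$.
\end{proof}

\noindent
Since reducibility is absolute, this shows that each of (i), (iii) and (iv) in
Theorem~\ref{main} implies (v). Clearly (ii) implies (i). For the remainder of
this section we assume (v).

\subsection{Oracles that Separate}

\noindent
We use the game to define a norm in the sense of creature forcing~\cite{RS}.
Forcing with particular norms was used for related purposes
in~\cite{KS,KM,MN}.

For every $n$, search for a block $K_n$ of the scheme $P_i$, where
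$i\equiv n\pmod a$, such that $G_n=G(K_n)$ is $(n,n^2,1/2)$-resistant and $K_n$
lies above all blocks chosen earlier. The search succeeds by (v). For
$\E\subseteq G_n$ let $\nor(\E)$ be the largest $r\leq n$ such that $\E$ is
$(r,n^2,1/2)$-resistant, and let $\nor(\E)=-1$ if $\E$ is not full. The norm is
recursive and monotone, and $\nor(G_n)=n$. Every $g\in\prod_nG_n$ determines a
$P_i$-cover of width $1$ for each $i$: follow $g_n$ on the blocks $K_n$ with
$n\equiv i\pmod a$, and use the empty set elsewhere.

Fix an order function $\theta$ with $\theta(j)^2<\|E_j\|$ for all $j$, and a
strictly increasing recursive sequence $L_n$ with $\theta(L_n)\geq n|G_n|$.
From now on $W$ is the order function
\[
W(j)=\min\big(\theta(j),\ \min\{n:j<L_n\}\big).
\]

\begin{prop}\label{norm}
Let $\E\subseteq G_n$ and $\nor(\E)>r\geq0$.
\begin{itemize}
\item[\rm(Q)] Let $J<J'$ and $m\leq\min(n,\theta(J))$. For $g\in\E$ and
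$J\leq j<J'$ let $u_j(g)\subseteq E_j$ have weight at most $mW(j)$. Then there
is a $z\in\prod_{J\leq j<J'}E_j$ such that
$\{g\in\E:\forall j\in[J,J')\,[z(j)\notin u_j(g)]\}$ has norm at least $r$.
\item[\rm(N)] There is a distribution $\nu$ on $\E$ such that every subpool of
measure at least $1/2$ has norm at least $r$.
\end{itemize}
\end{prop}

\begin{proof}
Part (N) holds by definition. For (Q), note that for $j<L_n$ the weight of
$u_j(g)$ is at most $n^2$ and at most $\theta(j)^2<\|E_j\|$. So these sets form
an $n^2$-move, and we take a suitable reply. For $j\geq L_n$ the union of all
$u_j(g)$ has weight at most $|G_n|\,n\,\theta(j)\leq\theta(j)^2<\|E_j\|$, and
we choose $z(j)$ outside it.
\end{proof}

\begin{thm}\label{oracle}
For every $B$ there is an $A\in\prod_nG_n$ whose $P_i$-cover captures all
$B$-recursive $P_i$-points, for every $i$, and which is neither $Q$-covering
nor $\N$-covering over $B$. For $B=\emptyset$ it can be chosen to be
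hyperimmune-free, not $\mathrm{DNR}$ and recursive in $\emptyset''$.
\end{thm}

\begin{proof}
We take $B=\emptyset$; the proof relativises. A \emph{condition} is a recursive
sequence $p$ of nonempty pools $p_n\subseteq G_n$ whose norms are unbounded on
every residue class modulo $a$. Let $[p]=\prod_np_n$, and call the initial
segments of members of $[p]$ \emph{paths}. Restricting $p$ to a given path
yields a condition. We show that for each requirement, every $p$ can be shrunk
to a condition $q$ such that all $A\in[q]$ satisfy it.

\smallskip
\emph{Capturing a recursive $P_i$-point $x$.} Find recursively
$n_0<n_1<\cdots$, all congruent to $i$ modulo $a$, with $\nor(p_{n_t})\geq t$.
These pools are full. For even $t$, replace $p_{n_t}$ by a single one of its
guesses which hits $x$ on $K_{n_t}$. The odd $t$ keep the norms unbounded.

\smallskip
\emph{Making $\Psi^A$ not $\mathrm{DNR}$.} By the recursion theorem there is an
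$e$ such that $\varphi_e(e)$ searches for a path $\eta$ with
$\Psi^\eta(e)\!\downarrow$ and outputs this value. If the search succeeds,
restrict $p$ to $\eta$. Otherwise $\Psi^A(e)$ diverges for all $A\in[p]$.

\smallskip
\emph{Defeating a cover $\Psi^A$.} In case (Q) we read $\Psi^A(j)$ as a subset
of $E_j$ of weight at most $W(j)$, and in case (N) as a clopen set of measure
at most $2^{-j}$. Any other output counts as divergence. If there are a path
$\eta$ and a $j$ such that $\Psi(j)$ converges on no path extending $\eta$,
restrict $p$ to $\eta$. Otherwise we build $q$ in stages, together with a
recursive point which is not captured.

At the start of stage $t$, the pools $q_n$ are defined for $n<l_t$, their
product has at most $m_t$ elements, and we have a number $J_t$. Initially
$l_0=0$ and $m_0=1$. Find $n\geq\max(l_t,m_t)$ with $n\equiv t\pmod a$ and
$\nor(p_n)>t$. Let $q_{l_t},\ldots,q_{n-1}$ be singletons inside the
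corresponding pools of $p$. Put $m_{t+1}=m_t|p_n|$, and choose $J_{t+1}>J_t$ as
large as is required below.

Since $[p]$ is a product, we can find one finite sequence $\tau$, with entries
from $p_{n+1},p_{n+2},\ldots$, such that $\Psi^{\eta g\tau}(j)$ converges for
all $\eta\in\prod_{n'<n}q_{n'}$, $g\in p_n$ and $j<J_{t+1}$. To do so, extend
$\tau$ for one triple $(\eta,g,j)$ after the other. Let $q$ follow $\tau$ by
singletons, and let $l_{t+1}=n+1+|\tau|$. Put
\[
u_j(g)=\bigcup_\eta\Psi^{\eta g\tau}(j)\qquad(J_t\leq j<J_{t+1}).
\]
It remains to choose $q_n\subseteq p_n$ of norm at least $t$.

(Q) We require $\theta(J_t)\geq m_t$ for all $t$. The sets $u_j(g)$ have weight
at most $m_tW(j)$. So Proposition~\ref{norm} gives values $z(j)$ for
$J_t\leq j<J_{t+1}$ and a pool $q_n$ of norm at least $t$ with
$z(j)\notin u_j(g)$ for all $g\in q_n$. Define $z$ arbitrarily below $J_0$.
Then $z$ is recursive, and $z(j)\notin\Psi^A(j)$ for all $A\in[q]$ and
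$j\geq J_0$.

(N) Put $\delta_0=1$ and $\delta_{t+1}=2^{-2-|p_n|}\delta_t$. This number is
known before $J_{t+1}$ is chosen, so we can require
$m_t2^{1-J_t}\leq\delta_t/4$ for all $t$. We maintain a clopen set $O_t$ of
measure at least $\delta_t$ whose members agree on their first $t$ bits,
starting with $O_0=2^\omega$.

The set $C(g)=\bigcup_{J_t\leq j<J_{t+1}}u_j(g)$ has measure at most
$\mu(O_t)/4$. Let $\nu$ be the distribution on $p_n$ given by
Proposition~\ref{norm}. By Markov's inequality, for at least half of the
$X\in O_t$ the pool $\{g\in p_n:X\notin C(g)\}$ has $\nu$-measure at least
$1/2$, and hence norm at least $t$. One such pool $q_n$ arises for a clopen set
of $X\in O_t$ of measure at least $2^{-1-|p_n|}\delta_t$. Let $O_{t+1}$ be the
larger of the two parts into which the bit $X(t)$ divides this set. The unique
$X\in\bigcap_tO_t$ is recursive, and $X\notin\Psi^A(j)$ for all $A\in[q]$ and
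$j\geq J_0$.

\smallskip
In both cases $q$ is a condition. We now start from $(G_n)_{n\in\omega}$ and
meet the countably many requirements in turn, also shrinking the $n$-th pool to
a singleton at step $n$. The resulting conditions have exactly one common
member $A$. The oracle $\emptyset''$ recognises the recursive points and
decides all case distinctions, so $A\leq_T\emptyset''$. Finally, $A$ is
hyperimmune-free, since otherwise it would be covering for every target.
\end{proof}

\subsection{Models that Separate}

\noindent
The same norm serves for the consistency results. We use the following
preservation theorem; see~\cite[Section~2]{FFMM} for this formulation.

\begin{thm}[Judah and Shelah~\cite{JS}, Brendle~\cite{Brendle}]\label{good}
Let $\mathcal X$ be a perfect Polish space and $\mathcal Y$ a nonempty analytic
subset of a Polish space $\mathcal Z$. Let $\sqsubset$ be the union of an
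increasing sequence of closed sets
${\sqsubset_m}\subseteq\mathcal X\times\mathcal Z$ such that
$\{x:x\sqsubset_my\}$ is nowhere dense for all $y\in\mathcal Y$. Call a forcing
\emph{good} if for every name $\dot y$ for a member of $\mathcal Y$ there is a
nonempty countable $\mathcal Y_0\subseteq\mathcal Y$ such that
$\Vdash x\not\sqsubset\dot y$ whenever $x\in\mathcal X$ satisfies
$x\not\sqsubset y$ for all $y\in\mathcal Y_0$. Then every finite support
iteration of good ccc forcings is good.
\end{thm}

\noindent
Fix $i<a$, and let $n$ range over the numbers congruent to $i$ modulo $a$. Let
$\mathcal X=\prod_nG_n$, and let $\mathcal Y$ be the $F_\sigma$ set of all
sequences $\E=(\E_n)$ of pools $\E_n\subseteq G_n$ with bounded norms. Let
$x\sqsubset_m\E$ mean that $x_n\in\E_n$ for all $n\geq m$. Since
$\nor(G_n)=n$, every $\E\in\mathcal Y$ has $\E_n\neq G_n$ for almost all $n$.
So the hypotheses of Theorem~\ref{good} are satisfied.

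We need a version of the eventually different forcing used by Osuga and
Kamo~\cite{OK}. The conditions of $\mathbb Q$ are the pairs $(s,\V)$, where $s$
is a finite initial segment of a $Q$-point and $\V$ is a set of at most
$\theta(|s|)$ many $Q$-covers of width $W$. The condition $(s',\V')$ extends
$(s,\V)$ if $s'\supseteq s$, $\V'\supseteq\V$, and $s'(j)\notin U_j$ whenever
$U\in\V$ and $|s|\leq j<|s'|$.

As $\theta(j)W(j)<\|E_j\|$, the stem $s$ can always be lengthened. Hence the
conditions with $2|\V|\leq\theta(|s|)$ are dense, and two of them with the same
stem are compatible. So $\mathbb Q$ is ccc. It adds a $Q$-point which no old
cover of width $W$ captures.

\begin{prop}\label{aregood}
The forcing $\mathbb Q$ and random forcing are good.
\end{prop}

\begin{proof}
Let $\dot\E$ be a name for a member of $\mathcal Y$. For $g\in G_n$ and
$c\in\omega$ let $\varphi(n,g,c)$ be the statement ``$g\in\dot\E_n$ and
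$\nor(\dot\E_n)\leq c$''. No condition forces $\varphi(n,g,c)$ for all members
$g$ of a pool of norm greater than $c$. If some condition forces
$x\sqsubset\dot\E$, then for some $c$ a stronger condition forces
$\varphi(n,x_n,c)$ for all but finitely many $n$.

(Q) For a stem $s$, a number $m\leq\theta(|s|)$ and $c\in\omega$, let
$\E^{s,m,c}_n$ consist of those $g\in G_n$ for which some condition $(s,\V_g)$
with $|\V_g|\leq m$ forces $\varphi(n,g,c)$. We claim that this pool has norm
at most $c+1$ when $n\geq m$.

Suppose not. Choose $J'>|s|$ with $\theta(J')\geq m|G_n|$, and apply
Proposition~\ref{norm} to the sets $u_j(g)=\bigcup_{U\in\V_g}U_j$ for
$|s|\leq j<J'$. We obtain $z$ and a pool $\R$ of norm greater than $c$ such
that $(s^\frown z,\bigcup_{g\in\R}\V_g)$ is a condition extending $(s,\V_g)$
for all $g\in\R$. This is impossible.

So the countably many sequences $\E^{s,m,c}$ belong to $\mathcal Y$. If some
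condition forces $x\sqsubset\dot\E$, then $x\sqsubset\E^{s,m,c}$ for suitable
$s$, $m$ and $c$. Hence these sequences witness goodness.

(N) For a binary string $\sigma$ and $c\in\omega$, let $\E^{\sigma,c}_n$
consist of those $g$ for which the Boolean value of $\varphi(n,g,c)$ has
relative measure at least $1/2$ in the cylinder of $\sigma$. Suppose that this
pool has norm greater than $c+1$, and let $\nu$ be as in
Proposition~\ref{norm}. The average over the cylinder of
$\nu\{g:\varphi(n,g,c)\}$ is at least $1/2$. So some set of positive measure
forces $\varphi(n,g,c)$ for all $g$ in a fixed pool of $\nu$-measure at least
$1/2$. That pool has norm greater than $c$, which is impossible.

So the sequences $\E^{\sigma,c}$ belong to $\mathcal Y$. They witness goodness,
because every set of positive measure has relative measure at least $1/2$ in
some cylinder.
\end{proof}

\begin{thm}\label{models}
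There are two ccc forcing extensions, in both of which $\cov(P_i)\leq\aleph_1$
and $\non(P_i)\geq\aleph_2$ for all $i$, such that
$\non(Q),\non(\N)\leq\aleph_1$ in the first and $\cov(Q),\cov(\N)\geq\aleph_2$
in the second.
\end{thm}

\begin{proof}
First add $\aleph_2$ Cohen points $x^\xi$ of the product of all the $G_n$. Then
iterate $\mathbb Q$ and random forcing alternately with finite support, for
$\omega_1$ steps in the first model and $\omega_2$ steps in the second.

In the first model every cover appears at an intermediate stage, so the
$\aleph_1$ generic points witness $\non(Q),\non(\N)\leq\aleph_1$. In the second
model any $\aleph_1$ covers appear at an intermediate stage, so
$\cov(Q),\cov(\N)\geq\aleph_2$.

Fix $i$, and regard the $x^\xi$ as members of the corresponding space
$\mathcal X$. After the Cohen points have been added, every $\E\in\mathcal Y$
satisfies $x^\xi\sqsubset\E$ for only countably many $\xi$, since
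$\{x:x\sqsubset\E\}$ is meager. By Theorem~\ref{good} and
Proposition~\ref{aregood}, this remains true in both final models.

Given a $P_i$-point $y$, let $\E_n$ be the pool of those guesses in $G_n$ which
do not hit $y$. These pools have norm $-1$. Hence $y$ is captured by all but
countably many of the $P_i$-covers determined by the $x^\xi$. So any $\aleph_1$
of these covers capture every point, and any $\aleph_1$ points are captured by
one of them.
\end{proof}

\noindent
Theorems~\ref{oracle} and~\ref{models} show that (v) implies (ii), (iii) and
(iv). This completes the proof of Theorem~\ref{main}.

\section{Consequences for Oracles and Cardinals}

\noindent
For a single scheme and a single target, Theorem~\ref{main} takes the following
form.

\begin{cor}\label{picture}
For every covering scheme $P$ and every target $Q$, the following statements
are equivalent:
\[
\begin{array}{ccc}
\mbox{$P$-covering implies $Q$-covering} & \Leftrightarrow &
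\mbox{$P$-covering implies $Q$-covering}\\
\mbox{over some set $B$} && \mbox{over every $B\geq_T\emptyset'$}\\[4pt]
&& \Updownarrow\\[4pt]
&& \mbox{$P$ is reducible to $Q$}\\[4pt]
&& \Updownarrow\\[4pt]
\cov(Q)\leq\cov(P) & \Leftrightarrow & \non(P)\leq\non(Q)\\
\mbox{in every forcing extension} && \mbox{in every forcing extension}
\end{array}
\]
\end{cor}

\noindent
In particular, an implication between two ways of covering the recursive sets
always yields both cardinal inequalities. As the corollary is a theorem of ZFC,
either inequality is provable in ZFC exactly when the implication over
$\emptyset'$ is. The bottom row is a duality theorem which does not mention
oracles.

Condition (v) of Theorem~\ref{main} treats the $P_i$ one at a time. It follows
that covering properties never cooperate.

\begin{cor}
If every oracle which is both $P_0$-covering and $P_1$-covering is
$Q$-covering, then over every $B\geq_T\emptyset'$ one of these two properties
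alone implies $Q$-covering.
\end{cor}

\noindent
For the target $\N$ the game can be solved explicitly. The outcome is that a
covering property which cannot be obtained by guessing at random implies weak
Schnorr covering.

\begin{cor}\label{random}
A scheme $P$ is not reducible to $\N$ iff above every $k$ there is a block with
a distribution on its guesses under which each point is hit with probability
greater than $1/2$. In this case every Kurtz random set is $P$-covering.
Otherwise, over every $B\geq_T\emptyset'$, every $P$-covering oracle is weakly
Schnorr covering.
\end{cor}

\begin{proof}
If $G(K)$ resists one round, as witnessed by $\nu$, then the guesses which miss
a given point have $\nu$-measure less than $1/2$, as they do not form a full
pool. Conversely, on the union of $r$ disjoint blocks as in the statement, the
product distribution misses each point with probability less than $2^{-r}$. A
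pool with such a distribution resists $r$ rounds. This follows by induction on
$r$, since conditioning on a subpool of measure at least $1/2$ at most doubles
that probability.

If such blocks exist, we can find infinitely many disjoint ones by search,
together with dyadic distributions. Use disjoint segments of an oracle to
sample a guess on each block. For every recursive point and every $m$, the
oracles whose guesses miss the point on all blocks after the $m$-th form a null
$\Pi^0_1$ class, which contains no Kurtz random set. The last statement is
Corollary~\ref{implications}.
\end{proof}

\noindent
For example, let $D_k=\{0,\ldots,k+1\}$ and let the edges be the singletons.
Since $\sum_k1/(k+2)$ diverges, this scheme is not reducible to $\N$. By
Theorem~\ref{main} there is a hyperimmune-free oracle $A$ which is neither
$\mathrm{DNR}$ nor weakly Schnorr covering, and which computes a function $f$
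agreeing infinitely often with every recursive point. No recursive trace with
$k+1$ values at $k$ contains $f$, since a recursive point avoids any such
trace. So $A$ is not Schnorr trivial, by the characterisation of Franklin and
Stephan~\cite{FS}. Thus the solution in~\cite{KST} to
\cite[Question~4.1(9)]{BBNN} is one instance of the theorem.

We also give an example in which a theorem of set theory is transferred to
oracles. Let $\N^s$ be the null ideal of the $s$-dimensional Hausdorff measure
on $2^\omega$. Goto~\cite{Goto} proved in ZFC that $\non(\N^s)$ is the same for
all $s\in(0,1)$. For rational $s\in(0,1)$ let $R_s$ be the scheme whose $k$-th
level consists of the binary strings of length $2^k$, and whose edges are the
sets of at most $2^{s2^k}$ strings.

\begin{cor}
Over every $B\geq_T\emptyset'$, the class of $R_s$-covering oracles does not
depend on $s$.
\end{cor}

\begin{proof}
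Let $s,t\in(0,1)$ be rational and let $t<t'<1$. Given fewer than $\non(R_t)$
sets $X$, one cover of width $k\mapsto k$ captures all the points
$(X\restr2^k)_{k\in\omega}$. Since $\sum_kk\,2^{(t-t')2^k}$ converges, these
sets form a member of $\N^{t'}$. So $\non(R_t)\leq\non(\N^{t'})$.

Given fewer than $\non(\N^{s/4})$ points $x$, there is a set $T$ of strings
with $\sum_{\sigma\in T}2^{-s|\sigma|/4}\leq1$ which contains infinitely many
prefixes of each concatenation $x(0)x(1)\cdots$. At most $2^{s2^k}$ members of
$T$ have length in $[2^{k+1},2^{k+2})$, and each of them determines a candidate
for $x(k)$. This gives a cover of width $1$ which captures all the given
points. So $\non(\N^{s/4})\leq\non(R_s)$.

By Goto's theorem, $\non(R_t)\leq\non(R_s)$ holds in every forcing extension.
Now apply Corollary~\ref{picture}.
\end{proof}

\noindent
Theorem~\ref{main} has three limitations. The oracle $\emptyset'$ is used in
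the implications, though only to find the blocks and bounds in
Proposition~\ref{reduction}. Properties which require a correct guess almost
everywhere, such as weak Kurtz covering, are not treated. Finally, both
separations have to defeat a growing number of covers at once, and this is why
Definition~\ref{df:covering} allows a slowly growing width. We leave the
following question open.

\begin{que}
Does the correspondence between implications and cardinal inequalities in
Corollary~\ref{picture} remain true if all covers are required to have
width~$1$?
\end{que}

\begin{thebibliography}{99}

\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah. \emph{Set Theory: On the
Structure of the Real Line}. A~K~Peters, 1995.

\bibitem{Blass} A.~Blass. Reductions between cardinal characteristics of the
continuum. \emph{Contemporary Mathematics} 192 (1996), 31--49.

\bibitem{Brendle} J.~Brendle. Larger cardinals in Cicho\'n's diagram.
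\emph{Journal of Symbolic Logic} 56 (1991), 795--810.

\bibitem{BBNN} J.~Brendle, A.~Brooke-Taylor, K.~M.~Ng and A.~Nies. An analogy
between cardinal characteristics and highness properties of oracles.
\emph{Proceedings of the 13th Asian Logic Conference}, World Scientific, 2015,
1--28.

\bibitem{DH} R.~G.~Downey and D.~R.~Hirschfeldt. \emph{Algorithmic Randomness
and Complexity}. Springer, 2010.

\bibitem{FFMM} V.~Fischer, S.~D.~Friedman, D.~A.~Mej\'ia and D.~C.~Montoya.
Coherent systems of finite support iterations. \emph{Journal of Symbolic Logic}
83 (2018), 208--236.

\bibitem{FS} J.~N.~Y.~Franklin and F.~Stephan. Schnorr trivial sets and
truth-table reducibility. \emph{Journal of Symbolic Logic} 75 (2010), 501--521.

\bibitem{Goto} T.~Goto. The cardinal invariants of the $s$-dimensional
Hausdorff null ideal are independent of $s$. arXiv:2611.29506, 2026.

\bibitem{GKT} N.~Greenberg, R.~Kuyper and D.~Turetsky. Cardinal invariants,
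non-lowness classes, and Weihrauch reducibility. \emph{Computability} 8 (2019),
305--346.

\bibitem{JS} H.~Judah and S.~Shelah. The Kunen--Miller chart (Lebesgue measure,
the Baire property, Laver reals and preservation theorems for forcing).
\emph{Journal of Symbolic Logic} 55 (1990), 909--927.

\bibitem{KS} J.~Kellner and S.~Shelah. Decisive creatures and large continuum.
\emph{Journal of Symbolic Logic} 74 (2009), 73--104.

\bibitem{KST} B.~Kjos-Hanssen, F.~Stephan and S.~A.~Terwijn. Covering the
recursive sets. \emph{Annals of Pure and Applied Logic} 168 (2017), 804--823.
arXiv:1712.05875.

\bibitem{KM} L.~D.~Klausner and D.~A.~Mej\'ia. Many different uniformity
numbers of Yorioka ideals. \emph{Archive for Mathematical Logic} 61 (2022),
653--683.

\bibitem{Liu} L.~Liu. Which DNR can be minimal. arXiv:1912.09053, 2019.

\bibitem{Monin} B.~Monin. An answer to the Gamma question. \emph{Proceedings of
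LICS 2018}, 730--738.

\bibitem{MN} B.~Monin and A.~Nies. Muchnik degrees and cardinal
characteristics. \emph{Journal of Symbolic Logic} 86 (2021), 471--498.

\bibitem{OK} N.~Osuga and S.~Kamo. Many different covering numbers of Yorioka
ideals. \emph{Archive for Mathematical Logic} 53 (2014), 43--56.

\bibitem{RS} A.~Ros{\l}anowski and S.~Shelah. Norms on possibilities I: forcing
with trees and creatures. \emph{Memoirs of the American Mathematical Society}
141 (1999), no.~671.

\bibitem{Rup} N.~Rupprecht. \emph{Effective Correspondents to Cardinal
Characteristics in Cicho\'n's Diagram}. PhD thesis, University of Michigan,
2010.

\bibitem{TZ} S.~A.~Terwijn and D.~Zambella. Computational randomness and
lowness. \emph{Journal of Symbolic Logic} 66 (2001), 1199--1205.

\end{thebibliography}

\end{document}
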